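\documentclass[11pt,oneside]{amsart}
\usepackage[text={5.8in,8.6in},centering]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Kk}{\mathcal K}
\newcommand{\Tt}{\mathcal T}
\newcommand{\Uu}{\mathcal U}
\newcommand{\pd}{\partial}
\DeclareMathOperator{\Int}{int}

\begin{document}

\title[Bridge position from a coloring]{Bridge position for knotted surfaces from a coloring of the central surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Meier and Zupan that a smoothly embedded surface in a trisected 4--manifold can be isotoped into bridge position. Apart from some disks, the surface can be pushed into a tubular neighborhood of the central surface. We color the central surface with three colors, following the folds of the projection, and deform the trisection by one explicit formula so that each fiber of the neighborhood belongs to the sector of its color. The resulting disks and arcs can then be moved to the boundary along straight lines.
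\end{abstract}

\maketitle

\section{Introduction}

A diagram of a classical knot gives a bridge splitting at once: leave a small neighborhood of each crossing below the plane of projection, and lift the rest of the knot above it. The lower arcs are trivial because they are short, and the upper arcs are trivial because they have no crossings. Thus a two-coloring of the plane, adapted to the singularities of the projection, tells each point of the knot where to go.

In dimension four, Heegaard splittings are replaced by the trisections $X=X_1\cup X_2\cup X_3$ of Gay and Kirby~\cite{GK}. A surface is in \emph{bridge position} if it meets each $X_i$ in trivial disks and each $X_i\cap X_j$ in trivial arcs. Meier and Zupan introduced this notion and proved the following theorem, first for the genus zero trisection of $S^4$~\cite{MZ17} and then in general~\cite[Theorem~1.1]{MZ18}. We show that it, too, follows from a coloring.

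\begin{theorem}[Meier--Zupan]\label{main}
For every trisection $\Tt$ of a 4--manifold $X$, every knotted surface $\Kk\subset X$ is isotopic to a surface in bridge position with respect to $\Tt$.
\end{theorem}

The original proof converts $\Tt$ into a Morse function using~\cite[Lemma~13]{GK}, orders the critical points of $\Kk$, and moves the resulting banded link into a bridge position in which the bands are suitably framed and dual to one of the tangles. Its last two steps rely on arguments from~\cite{MZ17}. Banded links also underlie the extensions to non-orientable 4--manifolds~\cite{MN} and to immersed surfaces~\cite{HKM}. Recently Courte, Moussard, Ren, and Zhou~\cite{CMRZ} found a different proof, which works in all dimensions. They pass to a relative statement for manifolds with corners and prove it by induction on the dimension and on a lexicographic count of handles, removing one handle of the submanifold at a time.

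The proof given here is special to surfaces, and it is direct. By general position, all of $\Kk$ except some standard disks lies in a tube around the central surface $\Sigma$. We tile $\Sigma$ in three colors so that the part of $\Kk$ over each tile is a union of disks. A single deformation of $\Tt$ then hands the part of the tube over the tiles of color $i$ to $X_i$, and we write down the isotopies that trivialize the pieces. There is no Morse function on $\Kk$, no band, no induction on dimension or handles, and no appeal to bridge position in dimension three. Besides standard differential topology, the only input is Whitney's description of generic maps between surfaces.

Several ingredients have precedents. Rubinstein and Tillmann~\cite{RT} and Bell, Hass, Rubinstein, and Tillmann~\cite{BHRT} build trisections from three-colored triangulations of the 4--manifold; we use the same dual cells, but only on surfaces. The colored cubic graph that a bridge trisection induces on $\Kk$ is studied in~\cite{MTZ}. Dividing a product among the sectors according to a decomposition of one factor appears in Williams's trisections of surface bundles~\cite{Wil}, and in the treatment of thickened handles in~\cite[Section~3.2]{CMRZ}.

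Section~\ref{sec:prelim} fixes definitions and coordinates, Section~\ref{sec:exs} illustrates the construction, and Section~\ref{sec:proofs} contains the proof.

\section{Preliminaries}\label{sec:prelim}

All manifolds and isotopies are smooth. A \emph{4--manifold} is closed, connected, and orientable. A \emph{knotted surface} is an embedded closed surface, which need not be connected or orientable. Throughout, $\{i,j,k\}=\{1,2,3\}$.

A \emph{trisection} $\Tt$ is a decomposition $X=X_1\cup X_2\cup X_3$ in which each \emph{sector} $X_i$ is a 4--dimensional 1--handlebody, and the intersections $H_{ij}=X_i\cap X_j$ are 3--dimensional handlebodies with common boundary $\Sigma=X_1\cap X_2\cap X_3$. A system of disjoint, properly embedded disks in $X_i$, or arcs in $H_{ij}$, is \emph{trivial} if its components can be isotoped into the boundary simultaneously. We will verify triviality by finding disjoint balls, one for each component, each bounded by that component together with a disk or arc in the boundary.

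\begin{definition}
A knotted surface $\Kk$ is in \emph{bridge position} with respect to $\Tt$ if it is transverse to $\Sigma$ and to the $H_{ij}$, each $\Kk\cap X_i$ is a trivial system of disks, and each $\Kk\cap H_{ij}$ is a trivial system of arcs.
\end{definition}

Consider the plane $P=\{y\in\R^3 : y_1+y_2+y_3=0\}$, together with the cones and the triangle
\[
P_i=\{y\in P : y_i\ge y_j,\ y_i\geq y_k\},\qquad \Delta=\{y\in P : y_1,y_2,y_3\le 1\}.
\]
The three rays $P_i\cap P_j$ form the \emph{tripod}. A map to $P$ is \emph{transverse to the tripod} if it is transverse to each ray and to the origin.

Fix a tubular neighborhood $\Sigma\times P$ of $\Sigma$, called the \emph{tube}, that meets $X_i$ in $\Sigma\times P_i$. We write its points as $(x,y)$ and set $\pi(x,y)=x$ and $N=\Sigma\times\Delta$. For a subset $A$ of the tube and $B\subset\Sigma$, let $A|_B=A\cap\pi^{-1}(B)$.

For $j=i+1$ modulo $3$, fix a collar $H_{ij}\times[0,2]\subset X_i$ which, in the tube, has coordinate $y_i-y_j$ and lines parallel to $P_i\cap P_k$. (Make these choices near $\Sigma$, and then stretch the coordinates.) Let $G_i$ be the part of $H_{ij}\times\{1\}$ outside $\Int N$. This is a parallel copy of $H_{ij}$ with boundary on $\pd N$, and it meets the tube in $\Sigma\times R_i$, where
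\[
R_i=\{(y_i,y_j,y_k)=(r,\ r-1,\ 1-2r) : r\ge1\}.
\]

We use the following classical result~\cite{Whi}; see also~\cite[Chapter~VI, \S2]{GG}.

\begin{theorem}[Whitney]\label{whitney}
After an arbitrarily small perturbation, every critical point of a smooth map between surfaces is a \emph{fold} or a \emph{cusp}, given in local coordinates by $(u,v)\mapsto(u,v^2)$ or $(u,v)\mapsto(u,v^3+uv)$, respectively.
\end{theorem}

As usual with jet transversality, the map need not be changed on a closed set that contains no critical points.

\section{Examples}\label{sec:exs}

Call a triangulation \emph{tricolored} if its vertices are colored $1,2,3$ so that all three colors occur on every triangle. When $\Kk\subset N$, the construction starts from a tricolored triangulation of $\Sigma$ that lifts to $\Kk$ under $\pi$. It moves the cells of $\Kk$ dual to the vertices of color $i$ into $X_i$. Two cases, which are not needed for the proof, are easy to picture.

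If $\Kk=\Sigma\times\{0\}$, every triangulation lifts. A tricolored triangulation with $2b$ triangles gives a bridge position with $b$ arcs in each handlebody.

If $\Kk$ is a round 2--sphere in the product of a coordinate disk in $\Sigma$ and a segment in $\Delta$, then $\pi$ folds $\Kk$ onto a disk. Regard this disk as a single tricolored triangle. It lifts to two triangles with common boundary, and the three dual cells give the 1--bridge position of the unknotted sphere.

\section{Proofs}\label{sec:proofs}

We first position $\Kk$, then color $\Sigma$, and finally deform $\Tt$. The surface does not move again after Lemma~\ref{position}.

\subsection{Projecting to the central surface}

\begin{lemma}\label{position}
After an isotopy, $\Kk=F\cup E_1\cup E_2\cup E_3$, where $F=\Kk\cap N$ and $E_i$ is a system of disjoint, properly embedded disks in $G_i$ that meets the tube in $C_i\times R_i$ for a multicurve $C_i\subset\Sigma$. Moreover,
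\begin{enumerate}
\item the $C_i$ are pairwise transverse, and no point lies on all three;
\item $\pi|_F$ has finite fibers, and rank at least one everywhere;
\item the $C_i$ and the critical values of $\pi|_F$ form a finite graph $\Gamma$ with smooth edges, and $\pi|_F$ is a smooth covering (possibly empty) over each open edge and each complementary region.
\end{enumerate}
\end{lemma}

\begin{proof}
Each $G_i$ is built from its boundary with 2--handles and a 3--handle. The complement of a regular neighborhood of $N\cup G_1\cup G_2\cup G_3$ consists of a copy of each sector. Hence $X$ is built from $N$ by attaching 2--handles whose cores are disks in the $G_i$, and then 3-- and 4--handles. Choose these cores to be products in the tube, over curves in general position.

The cocores of the 3-- and 4--handles have dimension at most one, so $\Kk$ can be pushed off these handles. Now make $\Kk$ transverse to the cocores of the 2--handles, and push radially away from the cocores. Then $\Kk$ meets each 2--handle in parallel copies of its core, which we slide into the appropriate $G_i$. This gives the decomposition and (1).

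We may assume that $\Kk$ prolongs the annuli $C_i\times R_i$ a short way into $N$. Tilt each prolongation to one side of its curve, by an amount that vanishes to infinite order along $\pd F$. Then $\pi$ maps a collar of each component of $\pd F$ homeomorphically onto a one-sided collar of that curve, with critical points only on $\pd F$. Apply Theorem~\ref{whitney} to the rest of $F$; a small change in the $\Sigma$--coordinate of an embedding is an isotopy. By general position, the images of the fold curves cross one another and the $C_i$ transversely, in finitely many points. Include all crossings and cusp values among the vertices of $\Gamma$. Since $F$ is compact, (2) and (3) follow from the local models.
\end{proof}

The next lemma supplies the directions in which we will move the pieces of $F$.

\begin{lemma}\label{directions}
There are $\delta\in(0,1)$ and an open cover $\Uu$ of $\Sigma$ with the following property. For each $U\in\Uu$ and each nonempty $S\subsetneq\{1,2,3\}$, there is $w\in P$, with $w_l<0$ for $l\in S$ and $w_l>0$ for $l\notin S$, such that the projection $\Sigma\times P\to\Sigma\times(P/\R w)$ embeds $\Kk\cap(U\times(1+\delta)\Delta)$.
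\end{lemma}

\begin{proof}
Fix $x\in\Sigma$. The set $F|_x$ is finite, and at each of its points at most one line in $P$ is tangent to $\Kk$. So for $w$ outside finitely many lines, the projection is injective on $F|_x$ and immerses $\Kk$ at these points. It therefore embeds a neighborhood of $F|_x$ in $\Kk$. Each of the six sign conditions defines a nonempty open cone, in which we choose such a $w$. For a small neighborhood $U$ of $x$ and small $\delta$, all six neighborhoods contain $\Kk\cap(U\times(1+\delta)\Delta)$. Cover $\Sigma$ by finitely many such $U$, and take the least $\delta$.
\end{proof}

\subsection{Coloring the central surface}

\begin{lemma}\label{color}
There is a smooth map $f=(f_1,f_2,f_3)\colon\Sigma\to\Int\Delta$, transverse to the tripod, such that the sets $\Sigma_i=f^{-1}(P_i)$ satisfy the following:
\begin{enumerate}
\item $C_i$ misses $\Sigma_i$, and it meets $\Sigma_j$ and $\Sigma_k$ in arcs;
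\item each component of $\Sigma_i$ lies in a member of $\Uu$;
\item $F|_{\Sigma_i}$ is a disjoint union of disks, and $F|_{\Sigma_i\cap\Sigma_j}$ is a disjoint union of arcs;
\item $f\circ\pi$ is transverse to the tripod, both on $F$ and on $\pd F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a fine triangulation of $\Sigma$, with smooth edges, that contains $\Gamma$ as a subcomplex. Color its vertices subject to one rule: a vertex on $C_i$ may not have color $i$. This is possible because no point lies on all three $C_i$. Bisect each edge whose ends have the same color, and give the midpoint a different color obeying the rule. This is possible because the midpoint lies on at most one $C_i$.

Each triangle is now a polygon in which adjacent corners have different colors. As long as such a polygon has more than three corners, of which three consecutive ones have distinct colors, cut off the triangle that these span. We are left with a triangle or with a polygon whose corners alternate between two colors. In the latter case, cone the polygon to a new vertex of the third color. The result is a tricolored triangulation obeying the rule.

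Let $\Sigma_i$ be the union of the cells dual to the vertices of color $i$. We draw the dual edges smoothly, transverse to the 1--skeleton, and meeting as a standard tripod in each triangle. Near each point there is a map to $\Int\Delta$, transverse to the tripod, that pulls each $P_i$ back to $\Sigma_i$. Since the $P_i$ are convex, a partition of unity patches these maps into the required $f$, provided we use a single map near each dual vertex.

Dual cells of the same color are disjoint, so (2) holds if the original triangulation was fine enough. The rule gives (1). The dual vertices avoid $\Gamma$, and the dual edges cross its open edges transversely, so (4) follows from Lemma~\ref{position}(3).

Finally, $\pi|_F$ is a covering over each open simplex. Since its fibers are finite, each lift of an open simplex extends continuously over the closed simplex. Thus the triangulation lifts to a triangulation of $F$ in which every triangle maps homeomorphically. The preimage of a dual cell or dual edge is then a disjoint union of dual cells or dual edges of $F$. These are disks and arcs, which proves (3).
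\end{proof}

\subsection{Deforming the trisection}

In the tube, $X_i$ is the set where $y_i$ is the largest of $y_1,y_2,y_3$. We now replace $y_i$ by $f_i(x)$ wherever $y_i\le1$. Choose a smooth nonincreasing function $\beta\colon\R\to[0,1]$ that equals $1$ exactly on $(-\infty,1]$ and vanishes on $[1+\delta,\infty)$, and set
\[
\psi_i(x,y)=\beta(y_i)\,f_i(x)+\bigl(1-\beta(y_i)\bigr)\,y_i .
\]
Because $f_i<1$, we have
\begin{equation}\label{mono}
\psi_i=f_i(x)\ \text{ if } y_i\le1,\qquad
\frac{\pd\psi_i}{\pd y_i}>0\ \text{ if } y_i>1,\qquad
\psi_i=y_i\ \text{ if } y_i\ge1+\delta .
\end{equation}
Define $X_i'$ to be the set where $\psi_i$ is the largest of $\psi_1,\psi_2,\psi_3$ in the tube, and to agree with $X_i$ outside the tube. Note that $X_i'\cap N=\Sigma_i\times\Delta$.

\begin{lemma}\label{deform}
An ambient isotopy of $X$ carries each $X_i$ to $X_i'$. In particular, the $X_i'$ form a trisection $\Tt'$ isotopic to $\Tt$.
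\end{lemma}

\begin{proof}
Define $X_i^t$ in the same way from $\psi_i^t=(1-t)y_i+t\psi_i$, for $t\in[0,1]$. By~\eqref{mono}, $X_i^t$ agrees with $X_i$ outside $\Sigma\times(1+\delta)\Delta$.

Fix $t$ and a point of the tube, and let $S$ be the set of indices for which $\psi_l^t$ is largest there. We claim that if $\sum a_l\,d\psi_l^t=0$ at this point, where $\sum a_l=0$ and $a_l=0$ for $l\notin S$, then $a=0$. Put $b_l=\pd\psi_l^t/\pd y_l\ge0$. Restricting the relation to $P$ gives $a_1b_1=a_2b_2=a_3b_3$, and this common value is zero because $\sum a_l=0$. So $a_l\ne0$ forces $b_l=0$, that is, $t=1$ and $y_l\le1$. For such $l$ we have $d\psi_l=df_l$, and $x\in\Sigma_l$ because $f_l=\psi_l\ge\psi_m\ge f_m$ for all $m$. The transversality of $f$ now gives $a=0$.

By the claim, near each point of $X\times[0,1]$ there is a vector field $\pd_t+v$, with $v$ tangent to $X$, that annihilates $\psi_l^t-\psi_m^t$ for all $l,m\in S$. We take $v=0$ outside $\Sigma\times(1+\delta)\Delta$. Patch these fields by a partition of unity. The flow preserves the set of largest indices, so it carries $X_i$ to $X_i^t$.
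\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{deform}, it suffices to show that $\Kk$ is in bridge position with respect to $\Tt'$. For nonempty $S\subsetneq\{1,2,3\}$, write $X_S'=\bigcap_{l\in S}X_l'$ and $\Sigma_S=\bigcap_{l\in S}\Sigma_l$, and let $H_{ij}'=X_i'\cap X_j'$.

We first identify the pieces of $\Kk$. Let $\mu=\max(f_1,f_2,f_3)$, and let $h_i(x)$ be the largest value of $y_i$ for which $\psi_i\le\mu(x)$. By~\eqref{mono}, $h_i$ is continuous, takes values in $[1,1+\delta)$, and equals $1$ exactly on $\Sigma_i$. Enlarge $N$ slightly to
\[
N'=\{(x,y) : y_l\le h_l(x)\text{ for } l=1,2,3\}.
\]
On $N'$ the largest of the $\psi_l$ equals $\mu$. Hence, for $(x,y)\in N'$,
\begin{equation}\label{rule}
(x,y)\in X_i'\quad\Longleftrightarrow\quad x\in\Sigma_i\ \text{ or }\ y_i=h_i(x).
\end{equation}
Since $h_i>1$ on $C_i$ and $\delta<1$, the surface $F'=\Kk\cap N'$ is $F$ together with a boundary collar $\{1\le y_i\le h_i(x)\}$ of each $E_i$. The rest of $E_i$ is a system of disks $E_i'$ whose interior lies in $\Int X_i'$. So~\eqref{rule} gives
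\[
\Kk\cap X_i'=F'|_{\Sigma_i}\sqcup E_i',\qquad
\Kk\cap H_{ij}'=F'|_{\Sigma_i\cap\Sigma_j}\sqcup(\pd E_i')|_{\Sigma_j}\sqcup(\pd E_j')|_{\Sigma_i}.
\]
By parts (1) and (3) of Lemma~\ref{color}, these unions are disjoint and consist of disks and of arcs, respectively. The intersections are transverse. Indeed, on $F'$ we have $d\psi_l=df_l$ whenever $x\in\Sigma_l$, so Lemma~\ref{color}(4) applies. The only other function that can be largest is $\psi_m$ along $\pd E_m'$, and there it alone has nonzero derivative in the direction of $R_m$.

It remains to move the three kinds of pieces to the boundary.

\smallskip
\noindent\emph{The disks and arcs $F'|_{\Sigma_S}$.}
Let $B$ be a component of $\Sigma_S$. Take the vector $w$ given by Lemma~\ref{directions} for $S$ and a member of $\Uu$ containing $B$. Move each point of $F'|_B$ in the direction $w$ until it reaches the boundary of its triangle $N'|_x$ on the way out. The resulting segments are disjoint by the choice of $w$, and their lengths vary continuously. By~\eqref{rule} they lie in $X_S'$. The signs of $w$ force each segment to end on a side $y_l=h_l(x)$ with $l\notin S$, and hence on $\pd X_S'$. The segments over $\pd B$ lie in $\pd X_S'$, those starting on $\pd F'$ have length zero, and the others meet $\pd X_S'$ only at their ends. Thus the segments sweep out the required balls.

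These balls are smooth up to corners. Away from the fibers over $\pd B$, the vector $w$ is transverse to $\pd X_S'$ by~\eqref{mono}; over $\pd B$, transversality comes from Lemma~\ref{color}(4).

\smallskip
\noindent\emph{The arcs $(\pd E_i')|_{\Sigma_j}$.}
These have one point over each $x\in C_i\cap\Sigma_j$, lying on the side $y_i=h_i(x)$ of the triangle $N'|_x$. By~\eqref{rule}, this whole side lies in $H_{ij}'$. It meets the central surface of $\Tt'$ only at its end $y_k=h_k(x)$, unless $x\in\Sigma_k$, when it lies in the central surface. The latter happens exactly over the endpoints of the arcs. Sliding each point along its side to that end therefore sweeps out disjoint bridge disks.

\smallskip
\noindent\emph{The disks $E_i'$.}
Let $j=i+1$. Move $E_i'$ toward $H_{ij}$ along the collar lines, prolonged as straight lines in the tube, until it reaches $\pd X_i'$. These lines are disjoint, since $E_i'$ lies in one level of the collar. Outside the tube they end on $H_{ij}$. In the tube they lie over $C_i$, and along them $y_i$ decreases, $y_j$ increases, and $y_k$ stays negative. Points of $X_i'$ over $C_i$ have $y_i>1$, because $C_i$ misses $\Sigma_i$. By~\eqref{mono}, $\psi_i-\psi_j$ and $\psi_i-\psi_k$ therefore have negative derivative along each line while it is in $X_i'$. So each line leaves $X_i'$ exactly once, transversely, and does so immediately if it starts on $\pd E_i'$. Again we sweep out disjoint balls.

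\smallskip
Within the tube, each of these motions preserves $x$. Those in $X_i'$ take place over the components of $\Sigma_i$ and over $C_i$, and only the last of them extends outside the tube. Those in $H_{ij}'$ take place over the components of $\Sigma_i\cap\Sigma_j$, over $C_i\cap\Sigma_j$, and over $C_j\cap\Sigma_i$. In each case these sets are pairwise disjoint, by Lemma~\ref{color}(1). Hence the balls in any one sector or handlebody are disjoint, and $\Kk$ is in bridge position with respect to $\Tt'$.
\end{proof}

\begin{remark}
The parameters of this bridge position can be read from the coloring. Extend the triangulation of $F$ over $\Kk$ by coning each disk of $E_i$ to a vertex of color $i$. Then $\Kk$ meets $X_i'$ in one disk for each vertex of color $i$, and it meets the central surface in one point for each triangle.
\end{remark}

\end{document}
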